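# Asymptotic Spectral Efficiency of Optimally Beamformed Multi-antenna Networks: A Bounded Number of Training Rounds Matches Global CSI

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the exact large-system limit of the spectral efficiency that can be guaranteed to every link of a multi-antenna interference network when all transmit and receive beamformers are jointly optimized with global Channel State Information (CSI). Each link has $N$ antennas at both ends and carries one stream at constant power. The formula holds at every noise level and for every bounded path-loss distribution with up to $2N$ interferers per node, which is the whole range in which single-stream interference alignment is feasible. It also holds for spatially distributed networks of any density with path-loss exponent $2<\alpha\le3$.

The optimization is NP-hard in the worst case. Nevertheless, its limiting value is approached arbitrarily closely by a distributed protocol that uses only channel reciprocity and a number of training rounds independent of the network size. As the load approaches the alignment limit, the optimal beamformers retain an array gain of $\frac{27}{2}(2-\sqrt3)^{\sqrt3}N\approx1.379N$ at low noise.

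## I. Introduction

An antenna array can strengthen a desired signal or suppress interference, and its degrees of freedom must be divided between these tasks. When only the receivers adapt to interference, the best division in a large system is described by the equation of Tse and Hanly [2]. Govindasamy, Bliss and Staelin applied this analysis to spatial networks [3], and then in [1] to transmitters that know the channel to their own receiver, which they call Tx-Link CSI. Their motivation was that reciprocity supplies such CSI cheaply. This leaves two questions. How well could the network perform with all the CSI, and how much of that performance can reciprocity deliver?

Interference alignment [4] shows that the difference can be large. With $N$ antennas per node, up to $2N-1$ single-stream links can be freed of interference, about twice as many as receivers alone can separate [5], [6], [7]. This count does not determine the Signal-to-Interference-plus-Noise Ratio (SINR), and maximizing the smallest SINR over all beamformers is NP-hard [8]. Reciprocity-based iterations [9], [10] perform well in simulations but have no guarantee of global optimality.

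Large-system analyses are available for coordinated beamforming to single-antenna receivers, where the problem is convex [11], and for alignment algorithms with a fixed number of users [12]. For many single-stream users, the rate of the best aligned solution has been approximated by statistical models of the set of solutions [13], [14]. To our knowledge, the true large-system optimum has not previously been determined.

This article answers both questions for constant-power, single-stream links with equal arrays. We give an upper bound that holds for all beamformers simultaneously, and a training protocol whose performance can be computed exactly. The two coincide whenever the solution of an explicit differential equation is concave. We prove this concavity throughout the alignment range, and for spatial networks with $2<\alpha\le 3$.

The methods come from spin glass theory. Our upper bound is a functional of the Crisanti-Sommers type [15], in the zero-temperature form of [16], [17]. Its proof uses the nested auxiliary fields of Guerra [18], and Mourrat's idea of optimizing their strengths to handle non-convex interactions [19]. Free energy formulas have recently been obtained for non-convex spherical models with a fixed number of species [20] and for perceptron models [21], [22]. The present problem has a growing number of spheres, one per node, so we give a separate, self-contained argument. The protocol builds its beams from small orthogonal increments, an idea due to Subag [23] and Montanari [24] and applied to random equations in [25].

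Section II describes the models and Section III contains the main results. Sections IV and V treat constant path-loss and spatially distributed networks, and Section VI concludes.

We write $\mathbf A^\dagger$ for the conjugate transpose, $1_{\mathcal A}$ for an indicator, and $\mathcal{CN}(0,v)$ for the circular complex Gaussian law of variance $v$. "With high probability" means with probability tending to one as $N\to\infty$.

## II. System Model

### A. General One-to-One Network

There are $n$ links, and every node has $N$ antennas. The channel from transmitter $j$ to receiver $i$ is $\sqrt{\gamma_{ij}}\mathbf H_{ij}$, where all entries of all the $\mathbf H_{ij}$ are independent $\mathcal{CN}(0,1)$. The direct path-losses equal $\gamma_0$, and the others are deterministic numbers in a fixed interval $[0,\Gamma]$. As in [1], the noise power per antenna is $N\sigma^2$, with $\sigma^2>0$.

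Transmitter $j$ sends one unit-power Gaussian stream along a unit vector $\mathbf v_j$. Receiver $i$ applies a unit vector $\mathbf u_i$ and treats interference as noise. Its SINR is $\gamma_0S_i$, where

$$S_i=\frac{|z_{ii}|^2}{N\sigma^2+\sum_{j\ne i}\gamma_{ij}|z_{ij}|^2},\qquad z_{ij}=\mathbf u_i^\dagger\mathbf H_{ij}\mathbf v_j. \tag{1}$$

With global CSI, the largest spectral efficiency available to all links at once is

$$C_N^*=\log_2(1+\gamma_0S_N^*),\qquad S_N^*=\max_{\{\mathbf u_i,\mathbf v_i\}}\ \min_i S_i. \tag{2}$$

We let $N\to\infty$ with $n/N\to\ell\in(0,\infty)$. All nodes are assumed to see the same limiting path-loss profile $\nu$. That is, for every continuous $f$, uniformly in $i$,

$$\frac1N\sum_{j\ne i}f(\gamma_{ij})\to\int f\,d\nu,\qquad \frac1N\sum_{j\ne i}f(\gamma_{ji})\to\int f\,d\nu. \tag{3}$$

The *load* $\nu((0,\infty))$ is the number of interferers per antenna.

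For comparison, Tx-Link CSI with optimal receivers gives $S_i\to4\beta$ by [1, Theorem 1], where

$$1-\sigma^2\beta=\int\frac{\gamma\beta}{1+\gamma\beta}\,d\nu(\gamma). \tag{4}$$

### B. Reciprocal Training

In round $s$, transmitter $j$ sends a pilot along a beam $\mathbf v_j^s$, and receiver $i$ sends a reverse pilot along the conjugate of a beam $\mathbf u_i^s$. For each pair with $\gamma_{ij}>0$, receiver $i$ learns $\mathbf H_{ij}\mathbf v_j^s$ and transmitter $j$ learns $\mathbf H_{ij}^\dagger\mathbf u_i^s$. These estimates are taken to be exact.

A node chooses its beams from its own past observations, the path-losses of its own channels, and constants fixed in advance. No messages are exchanged. With orthogonal pilots, $L$ rounds occupy $2nL=O(N)$ symbols, whereas sounding every channel matrix takes order $N^2$.

### C. Spatially Distributed Network

Transmitters are placed independently and uniformly on a square torus of side $R$, with density $\rho=\rho_0N$. Each receiver lies at distance $r_1$ from its transmitter, in an independent uniform direction. The path-loss at distance $r$ is $\min(r^{-\alpha},R)$, where $\alpha>2$.

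By Hoeffding's inequality, (3) holds almost surely with a measure $\nu_R$. We let $R\to\infty$ after $N\to\infty$, which removes both the boundary and the cap on the gain. With $\delta=2/\alpha$, the limiting profile is

$$d\nu(\gamma)=\pi\rho_0\,\delta\,\gamma^{-1-\delta}\,d\gamma,\qquad\gamma>0. \tag{5}$$

## III. Jointly Optimized System

### A. Upper and Lower Bounds

For a positive continuous function $\chi$ on $[0,1]$, define

$$D_\chi(t)=2t\chi(t)+2\int_t^1\chi(s)\,ds. \tag{6}$$

The first lemma, proved in Appendix A, limits what any beamformers can do.

*Lemma 1:* Let $\chi$ be positive, non-increasing, concave and continuously differentiable. Put $D=D_\chi$ and

$$\Lambda(b)=\int_0^1\frac{2tb}{1+bD(t)}\,dt,\qquad \Psi(b)=\sigma^2b+\int\Lambda(b\gamma)\,d\nu(\gamma). \tag{7}$$

For every $\epsilon>0$, with high probability, every choice of beamformers satisfies

$$\frac1n\sum_{i=1}^n\Psi\!\left(\frac{S_i}{D(0)}\right)\le2\int_0^1\frac{dt}{\chi(t)}+\epsilon. \tag{8}$$

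The second lemma, proved in Appendix B, describes what training achieves.

*Lemma 2:* Let $\lambda>0$ and let $Z$ be positive and continuous on $[0,1]$. Put

$$p(t,\gamma)=\frac{\gamma}{1+\gamma Z(t)},\qquad w(t)=\lambda^2+\int_0^t2s\int p(s,\gamma)^2\,d\nu\,ds,\qquad \tilde\chi=\left(\frac{d(tw)}{dt}\right)^{-1/2}, \tag{9}$$

and $\tilde D=D_{\tilde\chi}$. For every $\epsilon>0$ there is a protocol, with a number of rounds independent of $N$, for which $\max_i|S_i-\tilde S|\le\epsilon$ with high probability, where

$$\tilde S=\frac{\lambda^2\tilde D(0)^2}{\sigma^2+\int_0^12t\int\gamma\,\bigl(1-p(t,\gamma)\tilde D(t)\bigr)^2\,d\nu\,dt}. \tag{10}$$

### B. Asymptotic Spectral Efficiency

Let $x$ be the unique positive root of the following counterpart of (4):

$$4-\sigma^2x=\int\left[\frac{\gamma x}{1+\gamma x}+\left(\frac{\gamma x}{1+\gamma x}\right)^2\right]d\nu(\gamma). \tag{11}$$

Starting from $D(1)=2\chi(1)=x$, solve backwards in $t$ the system

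$$\frac{d\chi}{dt}=-\frac{3\mu_2\,\chi}{2t(1-\mu_3)},\qquad \frac{dD}{dt}=2t\frac{d\chi}{dt},\qquad \mu_k=\frac12\int\left(\frac{2t\chi\gamma}{1+\gamma D}\right)^kd\nu(\gamma). \tag{12}$$

There is no singularity at $t=0$, because $\mu_2$ contains the factor $t^2$. The second equation says that $D=D_\chi$. Call $(\nu,\sigma^2)$ *regular* if the solution exists on $[0,1]$ with $\mu_3<1$ and $\chi$ is concave. In that case set $S^*=D(0)$.

*Theorem 1:* Suppose that the load is at most 2, or more generally that $(\nu,\sigma^2)$ is regular. Then:

1. $C_N^*$ converges in probability to $C^*=\log_2(1+\gamma_0S^*)$.
2. For every $\epsilon>0$ there is an $L$, independent of $N$, such that with high probability $L$ rounds of reciprocal training give every link a spectral efficiency of at least $C^*-\epsilon$.

The proof uses the following lemma, proved in Appendix C.

*Lemma 3:* For every $\sigma^2>0$, the pair $(\nu,\sigma^2)$ is regular if the load is at most 2, and also if $\nu$ is given by (5) with $2<\alpha\le3$. For every regular pair, $\Psi(1)=2\int_0^1dt/\chi$, and the choice $Z=D$, $\lambda=1/\chi(0)$ in (9) gives $\tilde\chi=\chi$.

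*Proof of Theorem 1:* The function $\Psi$ increases with slope at least $\sigma^2$. Lemmas 1 and 3 therefore give $S_N^*\le S^*+\epsilon$ with high probability, for every $\epsilon>0$.

For the reverse inequality, apply Lemma 2 with the choice in Lemma 3. Then $\tilde D=D$, and the interference term in (10) is

$$e=\int_0^1\!\!\int\frac{2t\gamma}{(1+\gamma D)^2}\,d\nu\,dt .$$

By (6) and Fubini's theorem,

$$2\int_0^1\frac{dt}{\chi}=2\int_0^1\chi\,d(tw)=\lambda^2D(0)+\int_0^1D\,dw=\lambda^2D(0)+\int\Lambda\,d\nu-e .$$

The left side equals $\Psi(1)=\sigma^2+\int\Lambda\,d\nu$. Hence $\lambda^2D(0)=\sigma^2+e$, and $\tilde S=D(0)=S^*$. ∎

We record some consequences of (12) for later use. Let a dot denote $t\,d/dt$, and put

$$a=\frac{3\mu_2}{2(1-\mu_3)},\qquad \eta=\frac{2t\chi}{D},\qquad y=\frac{2t\chi\gamma}{1+\gamma D}.$$

Then $\dot\chi=-a\chi$ and

$$\dot D=-a\eta D,\qquad \dot\eta=\eta(1-a+a\eta),\qquad \dot y=y(1-a+ay),\qquad \dot\mu_k=k\bigl[(1-a)\mu_k+a\mu_{k+1}\bigr]. \tag{13}$$

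## IV. Application to Constant Path-loss Systems

### A. Asymptotic Spectral Efficiency

Let all path-losses equal 1 and let $\ell\le2$. Then $\mu_k=\ell y^k/2$. Put $Q(y)=4-3\ell y^2+\ell y^3$, which is positive on $[0,1)$. By (13), $y$ increases with $t$, and $d\ln(1+D)/dy=-3\ell y^2/Q(y)$. Theorem 1 becomes

$$C^*=\log_2(1+x)+\frac1{\ln2}\int_0^{x/(1+x)}\frac{3\ell y^2\,dy}{4-3\ell y^2+\ell y^3},\qquad 4-\sigma^2x=\frac{\ell\,x(1+2x)}{(1+x)^2}. \tag{14}$$

For example, at $\ell=1.5$ and $\sigma^2=0.01$, (14) evaluates to about 7.9 b/s/Hz, while Tx-Link CSI gives about 3.1 b/s/Hz. For $1<\ell<2$ the difference grows without bound as the noise falls, since (4) gives $\beta<1/(\ell-1)$.

### B. The Low-Noise Regime

*Corollary 1:* Let $\ell<2$. As $\sigma^2\to0$,

$$C^*=\log_2\frac{g(\ell)}{\sigma^2}+o(1),\qquad g(\ell)=4\exp\left(-\int_0^1\frac{6\ell y(1-y)}{Q(y)}\,dy\right). \tag{15}$$

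Moreover, with high probability no beamformers have a *mean* spectral efficiency $\frac1n\sum_i\log_2(1+S_i)$ greater than $C^*+O(\sigma^2)$.

*Proof:* We have $\sigma^2x\to4-2\ell=Q(1)$. Substituting $3\ell y^2=-Q'(y)-6\ell y(1-y)$ in (14) gives (15).

For the second claim, $D\ge x$ implies $\Lambda(1)-\Lambda(b)\le\min(1/x,\,1/(bx^2))$. For small $\sigma^2$ there is thus a constant $c$ such that

$$\frac{\Psi(b)-\Psi(1)}{\sigma^2}\ge b-1-c\min\left(1,\frac1{bx}\right).$$

The right side is at least $\ln(b+1/S^*)-O(\sigma^2)$, uniformly in $b\ge0$. For $b\le e^{-c-2}$ this holds because the logarithm is below $-c-1$. For larger $b$ it follows from $\ln s\le s-1$. Finally, $\ln(b+1/S^*)\ge\ln[(1+bS^*)/(1+S^*)]$. Set $b=S_i/S^*$, average over $i$, and apply (8). ∎

Thus $Ng(\ell)$ is the array gain that survives optimal alignment, and it determines the sum-rate offset whose approximation was studied in [13]. The function $g$ decreases from 4, its value for an isolated link. At $\ell=2$ the integrand in (15) reduces to $6y/(2+2y-y^2)$, so

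$$\lim_{\ell\uparrow2}g(\ell)=\tfrac{27}{2}\,(2-\sqrt3)^{\sqrt3}\approx1.379. \tag{16}$$

At low noise, nearly $2N$ links can therefore share the band while each loses only about 4.6 dB relative to having it alone.

## V. Application to Spatially Distributed Networks

*Theorem 2:* Let $2<\alpha\le3$, and compute $S^*$ from the profile (5). For every $\epsilon>0$ and all sufficiently large $R$, with high probability $|S_N^*-S^*|\le\epsilon$, and a number of training rounds independent of $N$ gives $\min_iS_i\ge S^*-\epsilon$.

As $\sigma^2\to0$, the limiting spectral efficiency tends to

$$\log_2\left(1+\kappa_\alpha G_\alpha\left[\frac{N}{\pi\rho r_1^2}\right]^{\alpha/2}\right),\qquad G_\alpha=\left(\frac{\alpha}{2\pi}\sin\frac{2\pi}{\alpha}\right)^{\alpha/2}. \tag{17}$$

Here $\kappa_\alpha=\psi(0)^{\alpha/2}$, where

$$\frac{d\psi}{d\eta}=-\frac{3\delta(1-\delta)\eta^2\psi^2}{4-(1-\delta)\eta^2\bigl(3-(1+\delta)\eta\bigr)\psi},\qquad\psi(1)=\frac4{2-\delta}. \tag{18}$$

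*Proof:* Apply Lemmas 1 and 2 to $\nu_R$, using the functions $\chi$, $Z=D$ and the constant $\lambda=1/\chi(0)$ obtained from (5).

In the upper bound, $\int\Lambda\,d\nu_R\to\int\Lambda\,d\nu$ by dominated convergence, so the argument of Theorem 1 applies. In the lower bound, replacing $\nu$ by $\nu_R$ changes $\int p^2d\nu$ by $O(R^{2-2\alpha})$ through the boundary and by $O(1/R)$ through the cap. Hence $\tilde D-D=O(1/R)$ uniformly. Since $\int\gamma\,d\nu_R=O(R)$, the value (10) tends to $S^*$.

Let $\beta_0=G_\alpha(\pi\rho_0)^{-\alpha/2}$ and $\psi=(D/\beta_0)^\delta$. The integrals in (12) are Beta integrals, which give

$$\mu_1=\tfrac12\eta\psi,\qquad\mu_{k+1}=\frac{k-\delta}{k}\,\eta\,\mu_k. \tag{19}$$

Dividing the first two equations of (13) yields the differential equation in (18). Its denominator equals $4(1-\mu_3)(1-a+a\eta)$, which is at least $4/3$ by Appendix C. By (11), $\psi(1)\to4/(2-\delta)$ as $\sigma^2\to0$. Continuous dependence on this value gives (17). ∎

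With Tx-Link CSI, [1] obtains (17) with 4 in place of $\kappa_\alpha$. Numerical integration of (18) gives $\kappa_3\approx7.7$, so at $\alpha=3$ all the remaining CSI is worth about 2.8 dB. For every $\alpha>2$, Lemma 1 with constant $\chi$ bounds the corresponding factor by $4^{\alpha/2}$.

## VI. Summary and Conclusions

The optimum of joint transmit and receive beamforming has an explicit large-system limit, given by (11) and (12). A bounded number of reciprocal training rounds approaches it, so global CSI offers no asymptotic advantage over locally acquired CSI. The improvement over Tx-Link CSI is unbounded in constant path-loss networks with between $N$ and $2N$ links, and is a computable constant factor in spatial networks.

These results concern one constant-power stream per link, equal arrays, exact pilot estimates, and interference treated as noise. They do not bound the Shannon capacity of the network. For other profiles with load above 2, including spatial networks with $\alpha>3$, Lemmas 1 and 2 still give bounds, but we prove that they meet only when the pair is regular. We have not studied the speed of convergence in $N$.

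## Appendix

Symbols introduced in each part of the appendix are local to that part.

### A. Proof of Lemma 1 on the Limit of Global CSI

Let $\mathbf x=(\mathbf x_1,\dots,\mathbf x_{2n})$ list all the beamformers, and let $d\mathbf x$ be the product of the uniform probability measures on their spheres. For deterministic $\lambda_i,b_{ij}\in[0,B]$ and $K>0$, define

$$\mathcal H(\mathbf x)=2\sqrt N\sum_i\lambda_i\operatorname{Re}z_{ii}-\sum_{i\ne j}\min\bigl(b_{ij}|z_{ij}|^2,K\bigr).$$

We write $\mathbb E$ for the average over the channels.

*Lemma 4:* For every $B$ and $\epsilon>0$ there is a $K$ such that, for all large $N$ and all such coefficients,

$$\mathbb E\max_{\mathbf x}\mathcal H\le2nN\int_0^1\frac{dt}{\chi}+ND(0)\sum_i\lambda_i^2-\sum_{i\ne j}\Lambda(b_{ij})+\epsilon N^2. \tag{20}$$

*1) Deduction of Lemma 1:* The maximum of $\mathcal H$ is an $O(N)$-Lipschitz function of the channel entries. By Gaussian concentration, it exceeds its mean by $\epsilon N^2$ with probability at most $e^{-cN^2}$ for some $c>0$.

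Take $b_{ij}=b_i\gamma_{ij}$, with $\lambda_i$ and $b_i$ on a bounded grid of spacing $\epsilon$. There are $e^{O(N)}$ choices. So with high probability, for all of them, $\max\mathcal H$ is at most the right side of (20) plus $\epsilon N^2$. Also with high probability $\|\mathbf H_{ii}\|\le3\sqrt N$ for all $i$, which gives $S_i\le9/\sigma^2$.

Given any beamformers, rotate their phases so that $z_{ii}\ge0$. Choose $\lambda_i$ and $b_i$ by rounding $z_{ii}/(\sqrt ND(0))$ and $S_i/D(0)$ down to the grid. By (1),

$$\frac{\mathcal H(\mathbf x)}N-D(0)\sum_i\lambda_i^2\ge\sum_i\left(\frac{\sigma^2S_i}{D(0)}-D(0)\epsilon^2\right).$$

Since $\Lambda$ is Lipschitz, (3) and (20) now give (8) with an error $O(\epsilon)$.

It remains to prove Lemma 4. We embed the maximum in a larger functional $F$, and bound the increase of $F$ as the terms of $\mathcal H$ are added one at a time. Large parameters $\theta,J,K,k$ are chosen in that order, and $o(1)$ refers to $N\to\infty$ with these fixed. Constants $C$ do not depend on these four parameters.

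*2) Auxiliary Fields:* Let $\theta>|\chi'(1)|$, let $k$ be a multiple of $J$, and set

$$h=\frac{\theta}{k+1},\qquad m_l=lh,\qquad c(m)=\max_{0\le t\le1}\bigl(\chi(t)+mt\bigr).$$

Regard each $\mathbf x_p$ as a vector in $\mathbb R^{2N}$. Let $\mathbf g_{pl}$, $1\le l\le k$, be independent standard Gaussian vectors in that space. For a continuous function $\mathcal G(\mathbf x)$ and amplitudes $a=(a_{pl})$, define

$$X_{k+1}=\mathcal G(\mathbf x)+\sqrt{2N}\sum_{p,l}a_{pl}\,\mathbf g_{pl}\cdot\mathbf x_p,\qquad X_{l-1}=\frac1{m_l}\ln\int e^{m_lX_l}.$$

The integral is over $d\mathbf x$ when $l=k+1$, and over the Gaussian vectors of level $l$ otherwise.

Tilt the joint law of the fields and $\mathbf x$ by the density $\exp\sum_lm_l(X_l-X_{l-1})$. Let $\mathsf E_l$ be the tilted conditional expectation given levels $1,\dots,l$, with $\mathsf E=\mathsf E_0$ and $\mathsf E_{k+1}$ the identity. Variances and covariances below refer to this tilted law.

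Adding $\phi$ to $X_{k+1}$ adds $T_{l+1}\cdots T_{k+1}\phi$ to $X_l$, where $T_l\phi=m_l^{-1}\ln\mathsf E_{l-1}e^{m_l\phi}$. In particular, if $sY$ is added, then at $s=0$,

$$\partial_sX_l=\mathsf E_lY,\qquad\partial_s^2X_l=\sum_{r>l}m_r\,\mathsf E_l(\mathsf E_rY-\mathsf E_{r-1}Y)^2. \tag{21}$$

Let $A=2+(h\chi(1))^{-1/2}$, and let $da$ be the uniform probability measure on $[1/k,A]^{2nk}$. Define

$$F(\mathcal G)=\sqrt N\,\ln\int\exp\left(\frac{X_0(a)-N\sum_{p,l}c(m_l)a_{pl}^2}{\sqrt N}\right)da. \tag{22}$$

Let $\pi$ be the probability law on $a$ proportional to this integrand.

*3) The Two Endpoints:* We claim that

$$F(0)\le2nN\int_0^1\frac{dt}{\chi},\qquad\mathbb E\max\mathcal H\le\mathbb EF(\mathcal H)+CN^2\left(\frac{\ln\theta}{\theta}+\frac\theta k+o(1)\right). \tag{23}$$

For $\mathcal G=0$ the spheres decouple, so consider one of them. Let $f>0$ be a continuous function on $[0,\tau_1]$, $\tau_1=\sum_la_l^2$, with slopes $m_1,\dots,m_k$ on successive intervals of lengths $a_1^2,\dots,a_k^2$. For $\mathbf G=\sum_la_l\mathbf g_l$ we have

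$$\sqrt{2N}\,\mathbf G\cdot\mathbf x_p\le Nf(\tau_1)+\frac{\|\mathbf G\|^2}{2f(\tau_1)}.$$

Integrating the Gaussian levels in turn gives $X_0/N\le f(\tau_1)+\int_0^{\tau_1}d\tau/f$.

Choose $f(0)$ so that $t(\tau)=\int_0^\tau f^{-2}$ reaches 1 at $\tau_1$. This is possible because the integral runs from $\infty$ to 0 as $f(0)$ runs from 0 to $\infty$. By the definition of $c$ and integration by parts,

$$\sum_lc(m_l)a_l^2\ge\int\bigl(\chi(t)+tf'\bigr)\,d\tau=\int_0^1\chi f^2\,dt+f(\tau_1)-\int_0^1f\,dt.$$

Hence $X_0/N-\sum_lc(m_l)a_l^2\le\int_0^1(2f-\chi f^2)\,dt\le\int_0^1dt/\chi$. This proves the first claim.

For the second, Jensen's inequality gives $X_0(a)\ge\theta^{-1}\ln\int e^{\theta\mathcal H}d\mathbf x$. Restricting (22) to $a_{pl}\le2/k$ shows that $F(\mathcal H)$ is at least this quantity minus $CN^2\theta/k+o(N^2)$.

Now restrict each $\mathbf x_p$ to the cap of radius $1/\theta$ around a maximizer of $\mathcal H$. Each cap has measure at least $(3\theta)^{-2N}$. On the cap around $\mathbf u_*$, symmetry shows that the average of $\mathbf u\mathbf u^\dagger$ is at most $\mathbf u_*\mathbf u_*^\dagger+\theta^{-2}\mathbf I/(N-1)$. Averaging over the caps therefore raises $|z_{ij}|^2$ by at most $C\|\mathbf H_{ij}\|^2/(\theta^2N)$ and changes $z_{ii}$ by at most $2\|\mathbf H_{ii}\|/\theta$. Jensen's inequality and $\mathbb E\|\mathbf H_{ij}\|^2\le CN$ complete the proof of (23).

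*4) The Tilted Law of One Beamformer:* All estimates in this step and the next are uniform in $\mathcal G$. Fix $p$ and suppress it. Put

$$\bar{\mathbf x}_l=\mathsf E_l\mathbf x_p,\qquad q_l=\|\bar{\mathbf x}_l\|^2,\qquad d_l=\mathsf E_{l-1}q_l-q_{l-1}\ge0,\qquad Q_l=\mathsf Eq_l.$$

For $1\le l\le k$, let $\mathbf M$ be the Hessian of $X_{l-1}$ with respect to a linear field acting on $\mathbf x_p$. By (21), $\mathbf M\succeq m_l\operatorname{Cov}_{l-1}(\mathbf x_p)$, and summation by parts gives

$$U_l:=\operatorname{tr}\mathbf M+m_lq_{l-1}=\theta-h\sum_{r=l}^k\mathsf E_{l-1}q_r. \tag{24}$$

Write $s=\sqrt{2N}a_l$. As a function of the field, $e^{m_lX_{l-1}}$ is a Gaussian convolution of $e^{m_lX_l}$. Differentiating the Gaussian kernel gives

$$\mathsf E_{l-1}\mathbf g_l=m_ls\,\bar{\mathbf x}_{l-1},\qquad\operatorname{Cov}_{l-1}(\mathbf g_l)=\mathbf I+m_ls^2\mathbf M,\qquad\operatorname{Cov}_{l-1}(\bar{\mathbf x}_l,\mathbf g_l)=s\mathbf M. \tag{25}$$

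Along a unit eigenvector of $\mathbf M$ with eigenvalue $\tau$, the Cauchy-Schwarz inequality shows that $\bar{\mathbf x}_l$ has conditional variance at least

$$\frac{s^2\tau^2}{1+m_ls^2\tau}\ge\frac{\tau}{m_l}-\frac1{(m_ls)^2}.$$

These variances sum to $d_l$. Using first the largest eigenvalue and then all $2N$ of them,

$$\|\operatorname{Cov}_{l-1}(\mathbf x_p)\|\le d_l+o(1),\qquad U_l\le m_l+\frac1{m_la_l^2}. \tag{26}$$

Equation (25) also gives $\mathsf E_{l-1}(\mathbf g_l\cdot\mathbf x_p)=sU_l$. So by (21),

$$\partial_{a_l}X_0=2Na_l\,\mathsf EU_l,\qquad\partial_{a_l}^2X_0\ge4hN^2a_l^2\operatorname{Var}U_l. \tag{27}$$

Let $P$ be the density of $a_l$ under $\pi$, given the other amplitudes. Then $P'=\sqrt N\varphi P$, where $\varphi=2a_l(\mathsf EU_l-c(m_l))$. The function $\varphi$ is bounded independently of $N$, and $\varphi'\ge-2c(m_l)$. Also $\varphi(A)\le0$, by (26) and $c(m_l)\ge m_l+\chi(1)$.

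Two integrations by parts now give

$$\sqrt N\int\varphi_+^2P=\int\varphi_+P'\le2c(m_l),\qquad \int\varphi'P\le|\varphi(1/k)|\,P(1/k)=O(\sqrt N).$$

The last estimate holds because $\ln P$ is $O(\sqrt N)$-Lipschitz. Together with (27), these bounds show that, outside a set of amplitudes of $\pi$-measure $o(1)$,

$$\mathsf EU_l\le c(m_l)+o(1),\qquad\operatorname{Var}U_l=o(1)\qquad(1\le l\le k). \tag{28}$$

With $U_{k+1}=\theta$, we have $h\,\mathsf E_{l-1}q_l=\mathsf E_{l-1}U_{l+1}-U_l$. Thus $\mathsf E_{l-1}q_l=q_{l-1}+d_l$ has variance $o(1)$, and

$$\mathsf E|q_{l-1}-Q_l|\le Q_l-Q_{l-1}+o(1). \tag{29}$$

*5) The Tilted Law of a Pair:* Fix $i,j$, possibly equal, and amplitudes for which (28) holds for both $\mathbf u=\mathbf u_i$ and $\mathbf v=\mathbf v_j$. The other amplitudes contribute $o(1)$ to the bounded averages below.

View $\mathbf W=\mathbf u\mathbf v^\dagger$ as a unit vector in the Frobenius norm, so that $z_{ij}=\langle\mathbf W,\mathbf H_{ij}\rangle$. Put

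$$r_l=Q_l^uQ_l^v,\qquad \omega_l=(Q_l^u-Q_{l-1}^u)+(Q_l^v-Q_{l-1}^v),\qquad\text{so that}\quad\sum_l\omega_l\le2.$$

For a matrix $\mathbf B$ of unit Frobenius norm,

$$|\mathbf u^\dagger\mathbf B\mathbf v-\bar{\mathbf u}_{l-1}^\dagger\mathbf B\bar{\mathbf v}_{l-1}|\le|(\mathbf u-\bar{\mathbf u}_{l-1})^\dagger\mathbf B\bar{\mathbf v}_{l-1}|+\|\mathbf B(\mathbf v-\bar{\mathbf v}_{l-1})\|.$$

The conditional mean square of the right side is at most $C(\|\operatorname{Cov}_{l-1}\mathbf u\|+\|\operatorname{Cov}_{l-1}\mathbf v\|)$. This bounds both $\|\operatorname{Cov}_{l-1}\mathbf W\|$ and $\|\mathsf E_{l-1}\mathbf W-\bar{\mathbf u}_{l-1}\bar{\mathbf v}_{l-1}^\dagger\|^2$. By (26) and (29),

$$\mathsf E\|\operatorname{Cov}_{l-1}\mathbf W\|+\mathsf E\Bigl|\|\mathsf E_{l-1}\mathbf W\|^2-r_l\Bigr|\le C\sqrt{\omega_l}+o(1). \tag{30}$$

Extend $Q^u$, $Q^v$ and $r$ to non-decreasing step functions on $[0,\theta)$, using index $l$ on $[m_l,m_{l+1})$. Let $t_*(m)$ be a maximizer in the definition of $c(m)$. It is non-decreasing, and $c(m)=\theta+\chi(1)-\int_m^\theta t_*$. So (24) and (28) give, for both beamformers and every $m$,

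$$\int_m^\theta(t_*-Q)\le\chi(1)+h+o(1).$$

Write $t_*^2-r=t_*(t_*-Q^u)+Q^u(t_*-Q^v)$. The weights $t_*$ and $Q^u$ are non-decreasing with values in $[0,1]$. Each is therefore a mixture, of total mass at most one, of indicators of intervals ending at $\theta$. Hence

$$\int_m^\theta(t_*^2-r)\le2\chi(1)+2h+o(1).$$

For a non-decreasing function $r$ and $v\in[0,1]$, define

$$\mathcal D_r(v)=\int_0^\theta\bigl(1-\max(v,r(m))\bigr)\,dm=\min_m\left[m(1-v)+\int_m^\theta(1-r)\right].$$

By Fubini's theorem, $\mathcal D_{t_*^2}(t^2)=\int_t^12s|\chi'(s)|\,ds=D(t)-2\chi(1)$. We conclude that

$$\mathcal D_r(t^2)\le D(t)+2h+o(1),\qquad0\le t\le1. \tag{31}$$

*6) Adding a Direct Link:* Add $2\sqrt{Ns}\,\lambda_i\operatorname{Re}z_{ii}$ to a function $\mathcal G$ independent of $\mathbf H_{ii}$, with $s$ increasing from 0 to 1. By the heat equation, $d\,\mathbb EF/ds$ equals $N\lambda_i^2$ times the expected Laplacian of $F$ with respect to a linear field acting on $\mathbf W$. By (21) and (22), that Laplacian is at most

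$$\int\left(\theta-h\sum_{l=0}^k\mathsf E\|\mathsf E_l\mathbf W\|^2\right)d\pi+N^{-1/2}.$$

Use (30), the bound $\sum_l\sqrt{\omega_l}\le\sqrt{2k}$, and (31) at $t=0$. The total increase of $\mathbb EF$ is at most

$$N\lambda_i^2\bigl(D(0)+C\theta/\sqrt k+o(1)\bigr). \tag{32}$$

*7) Adding an Interfering Link:* Let $b=b_{ij}$, $\mathbf H=\mathbf H_{ij}$ and $\phi(z)=-\min(b|z|^2,K)$. Add $\phi(z_{ij})$ to a function $\mathcal G$ independent of $\mathbf H$. Then $X_0$ changes by $\Delta=T_1\cdots T_{k+1}\phi\in[-K,0]$, and $F$ changes by at most $\int\Delta\,d\pi+K^2/\sqrt N$. We bound $\mathbb E_{\mathbf H}\Delta$ for the amplitudes of step 5.

Divide $\{1,\dots,k\}$ into $J$ equal consecutive blocks. In block $s$ choose an index $l_s$ with $\omega_{l_s}\le2J/k$. Put $\hat r_s=r_{l_s}$ and $\mathbf W_s=\mathsf E_{l_s-1}\mathbf W$, with the conventions

$$l_0=1,\qquad \hat r_0=0,\qquad l_{J+1}=k+2,\qquad \hat r_{J+1}=1,\qquad \mathbf W_{J+1}=\mathbf W.$$

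For $l_s\le l<l_{s+1}$, raise the parameter of $T_l$ to $\hat m_s=\theta\min((s+1)/J,1)$, keeping the tilted law fixed. By Jensen's inequality this increases $\Delta$. The operators of group $s$ then merge into the single operator $\hat m_s^{-1}\ln\mathsf E_{l_s-1}e^{\hat m_s(\cdot)}$.

We compare the result with the scalar recursion

$$\phi_{J+1}=\phi,\qquad\phi_s(z)=\frac1{\hat m_s}\ln E_\zeta\exp\Bigl(\hat m_s\,\phi_{s+1}\bigl(z+\sqrt{\hat r_{s+1}-\hat r_s}\,\zeta\bigr)\Bigr),\qquad\zeta\sim\mathcal{CN}(0,1). \tag{33}$$

These functions take values in $[-K,0]$ and are $2\sqrt{BK}$-Lipschitz. Call an error *small* if it vanishes uniformly when $N\to\infty$ and then $k\to\infty$.

Fix $1\le s\le J$. Let $\mathbf V=\mathbf W_{s+1}-\mathbf W_s$, and let $\mathbf V'$ be a conditionally independent copy given the levels below $l_s$. By (30), the Gram matrix of $(\mathbf W_s,\mathbf V,\mathbf V')$ differs in mean by a small error from

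$$\operatorname{diag}(\hat r_s,\ \hat r_{s+1}-\hat r_s,\ \hat r_{s+1}-\hat r_s).$$

Now consider

$$\mathbb E_{\mathbf H}\,\mathsf E\left(\mathsf E_{l_s-1}e^{\hat m_s\phi_{s+1}(\langle\mathbf W_{s+1},\mathbf H\rangle)}-e^{\hat m_s\phi_s(\langle\mathbf W_s,\mathbf H\rangle)}\right)^2. \tag{34}$$

Write the square using $\mathbf V$ and $\mathbf V'$, and integrate over $\mathbf H$ first. The result is a bounded, uniformly continuous function of the Gram matrix, and by (33) it vanishes at the diagonal matrix above. So (34) is small.

The merged operators are Lipschitz in $L^1$ on variables with values in $[-K,0]$. Applying groups $J,\dots,1$ in turn therefore yields $\phi_1(\langle\mathbf W_1,\mathbf H\rangle)$, up to a small $L^1$ error. For group 0, move $\mathbb E_{\mathbf H}$ inside the logarithm by Jensen's inequality, and use (30) for $\|\mathbf W_1\|^2$. This gives $\mathbb E_{\mathbf H}\Delta\le\phi_0(0)$ up to a small error.

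As $K\to\infty$, $\phi_0(0)$ decreases to its value for $\phi=-b|z|^2$. Gaussian integration gives that value as

$$-\int_0^1\frac{b\,dv}{1+b\int_v^1\hat m(v')\,dv'},$$

where $\hat m(v)=\hat m_s$ on $(\hat r_s,\hat r_{s+1})$. By Dini's theorem the convergence is uniform in $b\in[0,B]$ and in the $\hat r_s$, so $K$ can be fixed before $k$.

For $v>\hat r_s$, the set $\{m:r(m)<v\}$ has length at least $\theta(s-1)/J$. Hence $\int_v^1\hat m\le\mathcal D_r(v)+2\theta/J$. By (31), with $v=t^2$, the displayed value is at most

$$-\Lambda(b)+B^2\bigl(2\theta/J+2h+o(1)\bigr). \tag{35}$$

Starting from $\mathcal G=0$, sum the increases (32) and (35), and apply (23). Choosing $\theta,J,K,k$ successively large makes the total error smaller than $\epsilon N^2$. This proves Lemma 4. ∎

### B. Proof of Lemma 2 on the Training Protocol

*1) The Protocol:* For $0\le s\le L$, put $p_s(\gamma)=p(s/L,\gamma)$ and

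$$w_s=\lambda^2+\sum_{r=1}^s\frac{2r-1}{L^2}\int p_r^2\,d\nu.$$

For $s\ge1$, put $\kappa_s=(sw_s-(s-1)w_{s-1})^{-1/2}$.

The first beams are fixed unit vectors. After round $s$, both ends of channel $(i,j)$ know $\xi_{ij}^{ab}=(\mathbf u_i^a)^\dagger\mathbf H_{ij}\mathbf v_j^b$ for $a,b\le s$. They maintain a common weight $Y_{ij}^s$. For direct links, $Y_{ii}^s=\lambda\sqrt N$ for all $s$. For $i\ne j$, start from $Y_{ij}^0=0$ and set

$$\zeta_{ij}^s=\sum_{\max(a,b)=s}\xi_{ij}^{ab}-2\sum_{b<s}f_{ij}^{s-1,b},\qquad Y_{ij}^s=Y_{ij}^{s-1}-\frac{p_s(\gamma_{ij})}{L}\,\zeta_{ij}^s. \tag{36}$$

Here, for all $i$ and $j$,

$$f_{ij}^{s,b}=\kappa_s\bigl(Y_{ij}^s1_{b\le s}-Y_{ij}^{s-1}1_{b\le s-1}\bigr). \tag{37}$$

Receiver $i$ and transmitter $j$ form, respectively,

$$\sum_j\sum_{b\le s}\overline{f_{ij}^{s,b}}\,\mathbf H_{ij}\mathbf v_j^b\qquad\text{and}\qquad\sum_i\sum_{a\le s}f_{ij}^{s,a}\,\mathbf H_{ij}^\dagger\mathbf u_i^a. \tag{38}$$

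Each node removes from its vector the components along its earlier beams, and normalizes the rest to obtain its next beam. A channel with $\gamma_{ij}=0$ has zero weight and is never needed. The final beamformers are

$$\mathbf u_i=L^{-1/2}\sum_{s=1}^L\mathbf u_i^s,\qquad \mathbf v_j=L^{-1/2}\sum_{s=1}^L\mathbf v_j^s.$$

*2) The Conditional Law of the Channels:* After round $s$, let $\mathbf P_i$ and $\mathbf P_j'$ project away from the beams used so far by receiver $i$ and transmitter $j$. Apart from the numbers $\xi$, the channels consist of three kinds of blocks:

- the matrices $\mathbf A_i$ with columns $\mathbf P_i\mathbf H_{ij}\mathbf v_j^b$, indexed by $(j,b)$;
- the matrices $\mathbf A_j'$ with columns $\mathbf P_j'\mathbf H_{ij}^\dagger\mathbf u_i^a$, indexed by $(i,a)$;
- the matrices $\mathbf P_i\mathbf H_{ij}\mathbf P_j'$.

Let $\mathbf c_i^r$ be the vector with entries $\overline{f_{ij}^{r,b}}$. By construction, $\mathbf A_i\mathbf c_i^r=0$ for $r<s$, and the transmitters obey corresponding constraints.

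We claim that, given the beams and the $\xi$'s through round $s$, the blocks are independent standard Gaussians on the subspaces defined by these constraints. This is clear for $s=1$. Assume it for $s$.

Let $\hat{\mathbf c}_i$ be the normalized component of $\mathbf c_i^s$ orthogonal to the earlier $\mathbf c_i^r$. This component is nonzero because of the entry $(j,b)=(i,s)$. The vector $\mathbf A_i\hat{\mathbf c}_i$ is standard Gaussian in dimension $N-s$, is independent of the rest of $\mathbf A_i$, and has direction $\mathbf u_i^{s+1}$.

Condition on these vectors and on their transmitter counterparts. All new beams are then fixed. The new row of observations at receiver $i$ is

$$(\xi_{ij}^{s+1,b})_{j,\,b\le s}=(\mathbf u_i^{s+1})^\dagger\mathbf A_i=\|\mathbf A_i\hat{\mathbf c}_i\|\,\hat{\mathbf c}_i^\dagger+\mathbf G_i(\mathbf I-\boldsymbol\Pi_i). \tag{39}$$

Here $\boldsymbol\Pi_i$ projects onto the span of $\mathbf c_i^1,\dots,\mathbf c_i^s$, and $\mathbf G_i=(G_{ij}^{s+1,b})$ is a fresh standard Gaussian row. The transmitters satisfy the analogous identity, and $\xi_{ij}^{s+1,s+1}=G_{ij}^{s+1,s+1}$ is fresh as well. The unobserved components are orthogonal to those just revealed, so the claim holds for $s+1$. All the $G_{ij}^{ab}$ constructed in this way are independent $\mathcal{CN}(0,1)$.

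*3) The Limit $N\to\infty$:* Call an array $(E_{ij})_{i\ne j}$ *negligible* if the largest row or column sum of $|E_{ij}|^2/N$ tends to zero in probability. We show by induction that

$$\zeta_{ij}^s=\sum_{\max(a,b)=s}G_{ij}^{ab}+\text{a negligible array}. \tag{40}$$

This is exact for $s=1$. Suppose it holds through round $s$. Then, up to negligible arrays, the off-diagonal $Y_{ij}^r$ are independent Gaussian random walks in $r$. By (3) and exponential tail bounds for sums of products of Gaussians,

$$\frac1N\sum_jY_{ij}^r\overline{Y_{ij}^{r'}}\to w_{\min(r,r')},\qquad r,r'\le s,$$

uniformly in $i$, and likewise for columns. The term $j=i$ supplies $\lambda^2$.

By (37) and the choice of $\kappa_r$, the vectors $\mathbf c_i^r/\sqrt N$ are thus asymptotically orthonormal, uniformly in $i$. Also $\|\mathbf A_i\hat{\mathbf c}_i\|/\sqrt N\to1$ and $\|\mathbf G_i\boldsymbol\Pi_i\|/\sqrt N\to0$ uniformly in $i$. So (39) becomes

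$$\xi_{ij}^{s+1,b}=G_{ij}^{s+1,b}+f_{ij}^{s,b}+\sum_{r\le s}\epsilon_{ir}f_{ij}^{r,b},\qquad\max_{i,r}|\epsilon_{ir}|\to0. \tag{41}$$

The last term is negligible, because the row and column sums of $|f_{ij}^{r,b}|^2/N$ are bounded. Equation (41) and its transmitter counterpart give (40) for $s+1$.

Now $z_{ij}=L^{-1}\sum_{a,b}\xi_{ij}^{ab}$, and $\sum_bf_{ij}^{s,b}=\kappa_s(sY_{ij}^s-(s-1)Y_{ij}^{s-1})$. Put $D_L=0$ and, for $s<L$,

$$D_s=\frac2L\Bigl(s\kappa_s+\sum_{s<r<L}\kappa_r\Bigr).$$

For $i\ne j$, (36) gives $z_{ij}=L^{-1}\sum_s(1-p_s(\gamma_{ij})D_s)\,\zeta_{ij}^s$. By (40), and by (41) with $j=i$, we have uniformly in $i$ and in probability

$$\frac1N\sum_{j\ne i}\gamma_{ij}|z_{ij}|^2\to\sum_{s=1}^L\frac{2s-1}{L^2}\int\gamma\,(1-p_sD_s)^2\,d\nu,\qquad\frac{z_{ii}}{\sqrt N}\to\frac{2\lambda}L\sum_{s<L}\kappa_s.$$

As $L\to\infty$, $\kappa_s-\tilde\chi(s/L)\to0$ uniformly in $s$. These Riemann sums therefore converge to the interference term in (10) and to $\lambda\tilde D(0)$. ∎

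### C. Proof of Lemma 3 on the Differential Equation

*1) Identities:* From (13) and $2a(1-\mu_3)=3\mu_2$,

$$\frac{d}{dt}\,\frac{t(2-\mu_1-\mu_2)}{\chi}=\frac{2(1-\mu_1)}{\chi},\qquad\frac{d}{dt}\,\frac{1-\mu_2}{\chi^2}=\frac{\mu_2}{t\chi^2}. \tag{42}$$

Integrate the first identity over $[0,1]$. The left side gives $\sigma^2$ by (11), and $\int_0^1(2\mu_1/\chi)\,dt=\int\Lambda\,d\nu$. Hence $\Psi(1)=2\int_0^1dt/\chi$.

When $Z=D$, the right side of the second identity equals $2t\int p^2d\nu$. With $\lambda=1/\chi(0)$, this gives $w=(1-\mu_2)/\chi^2$, and therefore $d(tw)/dt=\chi^{-2}$.

*2) A Criterion for Concavity:* Zero load is trivial. Otherwise let $m=-d\chi/dt=a\chi/t>0$. By (13),

$$(1-\mu_3)^2\,\frac{\dot m}{m}=\Phi:=1+4\mu_3-5\mu_3^2-\tfrac92\mu_2+\tfrac92\mu_2\mu_4. \tag{43}$$

Thus $\chi$ is concave if $\Phi\ge0$. Note also that $\eta\le1$ wherever the solution exists, by (6).

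*3) Load at Most 2:* Here $\mu_k<\eta^k$. In particular $\mu_3(1)<1$, so a solution exists near $t=1$. Moreover,

$$a(1-\eta)\le\frac{3\eta^2}{2(1+\eta+\eta^2)}\le\frac12.$$

Then (13) gives $\dot\eta\ge\eta/2$, so $\eta\le\sqrt t$. Away from $t=1$, this keeps $\mu_3$ away from 1 and $a/t$ bounded. The solution therefore extends to $t=0$.

Put $s=\mu_3^{1/3}<1$. The Cauchy-Schwarz inequality gives $\mu_2\mu_4\ge\mu_3^2$. Since $\nu/2$ has mass at most one on $(0,\infty)$, Hölder's inequality gives $\mu_2\le s^2$. Hence

$$\Phi\ge1-\tfrac92s^2+4s^3-\tfrac12s^6=\tfrac12(1-s)^3(2+6s+3s^2+s^3)>0.$$

*4) The Spatial Profile:* Here $2/3\le\delta<1$. Put $\mu_*=2(1-\delta)/(2-\delta)\le1/2$. By (11) and (19), $\mu_2(1)\le\mu_*$.

By (13) and (19), the logarithmic derivative of $\mu_2/\eta$ with respect to $\ln t$ is

$$1-a\bigl(1-(1-\delta)\eta\bigr)=\frac{1-\mu_2\bigl(\tfrac32+(\delta-\tfrac12)\eta\bigr)}{1-\mu_3}.$$

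This is positive whenever $\mu_2\le1/2$. So the inequality $\mu_2\le\mu_*\eta$ persists as $t$ decreases.

It follows that $\mu_3\le1/3$, $a\le9\eta/8$ and $a(1-\eta)\le1/2$. As before, $\eta\le\sqrt t$. Thus $a/t$ is integrable, $\chi$ stays bounded, and the solution extends to $t=0$.

Finally, (19) gives $\tfrac92\mu_2\mu_4-5\mu_3^2=(\delta-\tfrac12)\eta\mu_2\mu_3\ge0$. Therefore

$$\Phi\ge1-\mu_*\eta\bigl(\tfrac92-2(2-\delta)\eta\bigr)\ge1-\frac{81(1-\delta)}{16(2-\delta)^2}\ge\frac{13}{256}.\qquad∎$$
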